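\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Sg}{\boldsymbol{\Sigma}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{A Cahn--Hilliard model coupled to viscoelasticity\\ with a degenerate elastic modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cahn--Hilliard model with diffusive Neo--Hookean viscoelasticity introduced by Agosti, Colli, Garcke and Rocca. Their existence theorems require a uniformly positive elastic modulus, a potential of polynomial growth and, in three dimensions, an additional viscous term in the chemical potential. We first remove the viscous term and every growth condition on the convex part of the potential. We then allow the modulus to vanish in the liquid phase, in two and three dimensions. For a modulus that vanishes linearly, with the logarithmic or the obstacle potential, we construct global solutions whose phase field is H\"older continuous at almost every time. The balances of mass and momentum hold in the whole domain, and the equations for the deformation gradient and the chemical potential hold where the elastic phase is present. An example shows that this last restriction cannot be avoided for general limits of smooth solutions. If the potential is sufficiently singular, the modulus may vanish to any order and all equations hold in the whole domain.
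\end{abstract}

\section{Introduction}
Phase separation in gels and soft tissues involves a liquid and an elastic component which may undergo large deformations. In the Eulerian description, this leads to a Cahn--Hilliard equation coupled to a momentum balance and to a transport equation for the deformation gradient. A class of such models was derived by Agosti, Colli, Garcke and Rocca \cite{acgr}. Following \cite{benesova}, they added a diffusive term to the transport equation and analyzed the system
\begin{equation}\label{system}
\begin{cases}
-\nu\Delta\vv+\nabla q=\diver\bigl(f(\phi)\F\F^T-\nabla\phi\otimes\nabla\phi\bigr),\qquad\diver\vv=0,\\
\partial_t\F+(\vv\cdot\nabla)\F-(\nabla\vv)\F-\lambda\Delta(f(\phi)\F)=\mathbf 0,\\
\partial_t\phi+\vv\cdot\nabla\phi-\diver(b(\phi)\nabla\mu)=0,\\
\mu=-\Delta\phi+\psi'(\phi)+\frac12f'(\phi)(|\F|^2-d)
\end{cases}
\end{equation}
in $\Omega\times(0,T)$, $\Omega\subset\R^d$, with the boundary and initial conditions
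\begin{equation}\label{bc}
\vv=\mathbf 0,\quad\partial_{\mathbf n}\phi=\partial_{\mathbf n}\mu=0,\quad\partial_{\mathbf n}(f(\phi)\F)=\mathbf 0\quad\text{on }\partial\Omega,\qquad(\phi,\F)(0)=(\phi_0,\F_0).
\end{equation}
The unknowns are the velocity $\vv$, the pressure $q$, the deformation gradient $\F$, the volume fraction $\phi$ of the elastic phase and the chemical potential $\mu$. The constants $\nu,\lambda$ are positive, $b$ is the mobility, $\psi$ is the potential and $f$ is the elastic modulus.

Global weak solutions are obtained in \cite[Theorem 4.1]{acgr} for $d=2$. For $d=3$, \cite[Theorem 4.2]{acgr} treats a modified system, with a term $\delta\partial_t\phi$, $\delta>0$, added to $\mu$. Both theorems assume that $\psi$ has polynomial growth and that $\inf f>0$. As pointed out in \cite[Remark 3.4]{acgr}, a mixture with a liquid component should instead satisfy $f(0)=0$.

Later existence results concern different systems. In \cite{acgr2} degenerate elastic energies are allowed, but the free energy contains $|\nabla\F|^2$, which controls $\F$ regardless of the modulus. Liu and Trautwein \cite{lt} treat an Oldroyd--B type model with a singular potential and a uniformly positive modulus in two dimensions. A three-dimensional result for a model with a modified elastic energy is given in \cite{gt}. We know of no existence result for \eqref{system} with a modulus that vanishes in one phase.

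When $f(0)=0$, the energy gives no bound on $\F$ where $\phi$ is small, and the diffusion of $\F$ degenerates there. At the same time, the term $f'(\phi)|\F|^2$ in the chemical potential pushes $\phi$ towards zero. The contributions of this paper, all for $d=2,3$ and without the term $\delta\partial_t\phi$, are as follows.
\begin{itemize}
\item For positive $f$, we prove existence with no growth or smoothness condition on the convex part of $\psi$ (Theorem \ref{thm:pos}).
\item For $f(0)=0<f'(0)$, with the logarithmic or the obstacle potential, we prove existence of a solution for which the equations for $\F$ and $\mu$ hold in $\{\phi>0\}$ (Theorem \ref{thm:deg}). This is the main result.
\item For $f$ vanishing to any order and $\psi$ sufficiently singular, we prove existence of a weak solution in the whole domain (Theorem \ref{thm:sing}).
\end{itemize}
Posing an equation on the set where it does not degenerate is customary for thin films \cite{bf} and for complete damage \cite{hk}. Proposition \ref{prop:ex} explains why it is done here.

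The main step is a H\"older estimate for $\phi$. If $f(\phi)=\phi$ and $\G=f(\phi)\F$, the last equation of \eqref{system} has the leading part $\Delta\phi=|\G|^2/(2\phi^2)$. For constant $\G$, a H\"older bound for this equation was proved by D\'avila, Wang and Wei \cite{dww}, with the blow-up method of Noris, Tavares, Terracini and Verzini \cite{nttv}. We use the same method. The new difficulties are that $\G$ is only in $H^1$, and that the elastic and logarithmic terms have opposite signs, so that we have no $L^1$ bound for either of them.

Section 2 fixes the notation and Section 3 describes the constitutive assumptions. The theorems are stated and proved in Section 4. Section 5 lists what remains open.

\section{Notation}
Throughout, $d\in\{2,3\}$, $T>0$ is arbitrary and $\Omega_T=\Omega\times(0,T)$. A colon denotes the Euclidean scalar product of two tensors of the same order. We write $L^p$ and $H^k$ for spaces of scalar, vector or tensor fields on $\Omega$, and $L^p(Y)$ for $L^p(0,T;Y)$ when $Y$ is a Banach space. The norm of $L^p$ is $\|\cdot\|_p$, the norm and scalar product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\langle\cdot,\cdot\rangle$ is the pairing of $(H^1)'$ with $H^1$. The seminorm of $C^{1/4}(\overline\Omega)$ is $[\,\cdot\,]$, and $s^\pm=\max(\pm s,0)$.

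Let $H^2_N=\{u\in H^2:\partial_{\mathbf n}u=0\}$. Let $\mathcal V$ be the space of smooth solenoidal fields with compact support in $\Omega$, and $H^1_{0,\diver}$ its closure in $H^1$. The Neumann Laplacian has eigenvalues $0=\alpha_0<\alpha_1\le\dots$, orthonormal eigenfunctions $e_i$ and heat semigroup $S_\tau$. We set
\[
\K(u)=\nabla u\otimes\nabla u-\tfrac12|\nabla u|^2\mathbf I.
\]
The positive constants $c,C$ do not depend on time or on the approximation parameter under consideration.

\section{The model}
\subsection{Energy estimate}
We use the abbreviations
\[
\G=f(\phi)\F,\qquad w(\phi,\F)=\tfrac12f(\phi)(|\F|^2-d),\qquad E(\phi,\F)=\int_\Omega\Bigl(\tfrac12|\nabla\phi|^2+\psi(\phi)+w(\phi,\F)\Bigr).
\]
All our solutions satisfy, for a.e.\ $t$,
\begin{equation}\label{energy}
E(\phi(t),\F(t))+\int_0^t\!\!\int_\Omega\bigl(\nu|\nabla\vv|^2+\lambda|\nabla\G|^2+b(\phi)|\nabla\mu|^2\bigr)\le E(\phi_0,\F_0).
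\end{equation}

\subsection{Constitutive assumptions for $f$ and $\psi$}
We write $\psi=\psi_++\psi_-$, where $\psi_+$ is convex and may take the value $+\infty$. We consider three cases.
\begin{itemize}
\item[\bf P] $f\in C^1(\R)$, $f$ and $f'$ are bounded, and $\inf f>0$.
\item[\bf D] $0\in\dom\psi_+\subset[0,1]$ and $\psi_+'(s)\ge-C|\log s|$ for a.e.\ small $s>0$. Moreover, $f\in C^1([0,1])$ is nondecreasing and $f(0)=0<f'(0)$.
\item[\bf S] $\dom\psi_+\subset[0,1]$, $f\in C^1([0,1])$ is nonnegative, and $f^{-\gamma}\le C(1+|\psi_+|)$ on $[0,1]$ for some $\gamma>d$.
\end{itemize}
Case \textbf D contains the rule of mixtures $f(s)=s$, combined with the Flory--Huggins potential, $\psi_+(s)=s\log s+(1-s)\log(1-s)$, or with the obstacle potential, $\psi_+=I_{[0,1]}$. Case \textbf S contains $f(s)=s^k$, $k\ge1$, with $\psi_+(s)=s^{-n}$ on $(0,1]$ and $n>dk$.

\section{Global existence of a weak solution}
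The following assumptions are common to the three cases.
\begin{itemize}
\item[\bf A0] $\Omega$ is a bounded, connected, smooth domain.
\item[\bf A1] $b$ is continuous and $0<b_0\le b\le b_1$.
\item[\bf A2] $\psi$ is bounded from below, $\psi_+:\R\to(-\infty,+\infty]$ is convex and lower semicontinuous, and $\psi_-\in W^{2,\infty}_{\rm loc}(\R)$ satisfies $|\psi_-''(s)|\le C(1+|s|^\kappa)$. Here $\kappa\ge0$, and $\kappa<4$ if $d=3$.
\item[\bf A3] $\F_0\in L^2$, $\phi_0\in H^1$, $\psi_+(\phi_0)\in L^1$, and the mean value $m$ of $\phi_0$ is interior to $\dom\psi_+$.
\end{itemize}
Moving an affine function from $\psi_+$ to $\psi_-$, we assume that $\psi_+\ge0=\psi_+(m)$.

We call measurable functions $(\vv,\F,\phi,\mu)$ \emph{admissible} if
\[
\vv\in L^2(H^1_{0,\diver}),\quad\phi\in L^\infty(H^1),\quad\partial_t\phi\in L^2((H^1)'),\quad\sqrt{f(\phi)}\,\F\in L^\infty(L^2),\quad\G,\mu\in L^2(H^1),
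\]
if $\phi(0)=\phi_0$, and if for a.e.\ $t$ we have \eqref{energy} and
\begin{align}
&\nu(\nabla\vv,\nabla\uu)=\int_\Omega\bigl(\nabla\phi\otimes\nabla\phi-f(\phi)\F\F^T\bigr):\nabla\uu&&\forall\,\uu\in\mathcal V,\label{wv}\\
&\langle\partial_t\phi,\xi\rangle=(\phi\vv-b(\phi)\nabla\mu,\nabla\xi)&&\forall\,\xi\in H^1.\label{wphi}
\end{align}
An admissible quadruple is a \emph{weak solution} of \eqref{system}--\eqref{bc} if two further conditions hold. First, $\F\in L^2(\Omega_T)$ and, for all $\Sg\in C_c^\infty(\overline\Omega\times[0,T))$,
\begin{equation}\label{wF}
\int_{\Omega_T}\Bigl(-\F:\bigl(\partial_t\Sg+(\vv\cdot\nabla)\Sg\bigr)-(\nabla\vv)\F:\Sg+\lambda\nabla\G:\nabla\Sg\Bigr)=(\F_0,\Sg(0)).
\end{equation}
Second, there is $\zeta\in L^1(\Omega_T)$ with $\zeta\in\partial\psi_+(\phi)$ a.e.\ such that, for a.e.\ $t$ and all $\xi\in C^1(\overline\Omega)$,
\begin{equation}\label{wmu}
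(\mu,\xi)=(\nabla\phi,\nabla\xi)+\int_\Omega\bigl(\zeta+\psi_-'(\phi)+\partial_\phi w(\phi,\F)\bigr)\xi.
\end{equation}

\begin{thm}[Positive modulus]\label{thm:pos}
Assume \textbf{A0}--\textbf{A3} and \textbf P. Then there is a weak solution with
\[
\F\in L^\infty(L^2)\cap L^2(W^{1,3/2}),\quad\partial_t\F\in L^{4/3}((H^1)'),\quad\phi\in L^{4/d}(H^2_N),\quad\zeta\in L^{4/d}(L^2),
\]
and $\F(t)\to\F_0$ in $L^2$ as $t\to0$.
\end{thm}

Let $\Theta$ be the set of functions $\theta\in C^\infty([0,1])$ which vanish near $0$.

\begin{thm}[Degenerate modulus]\label{thm:deg}
Assume \textbf{A0}--\textbf{A3} and \textbf D. Then there is an admissible quadruple with
\[
0\le\phi\le1,\qquad\phi\in L^2(C^{1/4}(\overline\Omega)),\qquad\theta(\phi)\F\in L^2(H^1)\quad\forall\,\theta\in\Theta,
\]
which solves the remaining two equations in $\{\phi>0\}$, in the following sense.
\begin{itemize}
\item[(i)] For all $\theta\in\Theta$ and $\Sg\in C_c^\infty(\overline\Omega\times[0,T))$,
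\begin{multline}\label{wFloc}
\int_{\Omega_T}\theta(\phi)\Bigl(-\F:\partial_t\Sg+\bigl((\vv\cdot\nabla)\F-(\nabla\vv)\F\bigr):\Sg\Bigr)-\int_0^T\langle\partial_t\phi,\theta'(\phi)\F:\Sg\rangle\\
+\lambda\int_{\Omega_T}\nabla\G:\nabla(\theta(\phi)\Sg)=(\theta(\phi_0)\F_0,\Sg(0)).
\end{multline}
\item[(ii)] There is a function $\zeta$ with $\zeta\in\partial\psi_+(\phi)$ a.e.\ in $\{\phi>0\}$ and $\theta(\phi)\zeta\in L^2(\Omega_T)$ for all $\theta\in\Theta$. For a.e.\ $t$, equation \eqref{wmu} holds for all $\xi\in C^1(\overline\Omega)$ supported in the relatively open set $\{\phi(t)>0\}\subset\overline\Omega$.
\end{itemize}
\end{thm}

\begin{thm}[Strongly singular potential]\label{thm:sing}
Assume \textbf{A0}--\textbf{A3} and \textbf S. Then there is a weak solution. For some $p>1$ it satisfies $|\F|^2,\Delta\phi,\zeta\in L^p(\Omega_T)$.
\end{thm}

\begin{rem}
Identity \eqref{wFloc} is the equation for $\F$ tested with $\theta(\phi)\Sg$. On $\{\phi>0\}$, the symbol $\nabla\F$ means $(\nabla\G-f'(\phi)\F\otimes\nabla\phi)/f(\phi)$. The values of $\F$ on $\{\phi=0\}$ play no role. If $\phi$ is bounded away from zero, the quadruple of Theorem \ref{thm:deg} is a weak solution.
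\end{rem}

\subsection{Preliminary lemmas}
For $0<\tau\le1$, the kernel of $S_\tau$ lies between $c\tau^{-d/2}e^{-C|x-y|^2/\tau}$ and $C\tau^{-d/2}e^{-c|x-y|^2/\tau}$, see \cite{gsc}. Hence
\begin{equation}\label{heat}
\|S_\tau u\|_\infty\le C\tau^{-1/4}\|u\|_6,\qquad\|u-S_\tau u\|_\infty\le C\tau^{1/8}[u],
\end{equation}
and there is $K\ge1$ such that
\begin{equation}\label{harnack}
S_{K\tau}u(x)\ge c\,S_\tau u(y)\qquad\text{if }u\ge0,\quad|x-y|^2\le\tau\le1/K.
\end{equation}
We denote by $\psi_\eta(s)=\min_y\{\psi_+(y)+|s-y|^2/(2\eta)\}$ the Moreau envelope of $\psi_+$.

\begin{lem}\label{lem:mono}
Let $\phi\in H^2_N$, $\zeta\in L^2$ and $\zeta\in\partial\psi_+(\phi)$ a.e. Then $(\zeta,\uu\cdot\nabla\phi)=0$ for $\uu\in\mathcal V$. Moreover, $(j(\zeta),\Delta\phi)\le0$ for every continuous nondecreasing $j$ of at most linear growth.
\end{lem}
\begin{proof}
By approximation, we may take $j$ Lipschitz. Both claims then hold with $\psi_\eta'(\phi)$ in place of $\zeta$, by integration by parts. We have $|\psi_\eta'(\phi)|\le|\zeta|$, and $\psi_\eta'(\phi)\to\zeta$ as $\eta\to0$ wherever $\partial\psi_+(\phi)$ is a singleton. The other points lie in countably many level sets of $\phi$, on which $\nabla\phi$ and $\Delta\phi$ vanish a.e. Dominated convergence concludes the proof.
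\end{proof}

The next lemma adapts the blow-up argument of \cite{nttv,dww}.

\begin{lem}\label{lem:holder}
Let $u\in H^2_N$, $0\le u\le1$ and $A\ge1$. Suppose that
\begin{equation}\label{hyp}
\int_{\Omega\cap B_r}|u\Delta u|\le Ar^{d-3/2},\qquad\Bigl|\int_\Omega\K(u):\nabla\X\Bigr|\le Ar^{d-3/2}\sup|\nabla\X|
\end{equation}
for every ball $B_r$ with center in $\overline\Omega$ and $r\le1$, and every $\X\in C_c^1(B_r;\R^d)$ tangent to $\partial\Omega$. Then $[u]^2\le CA$, where $C$ depends only on $\Omega$.
\end{lem}
\begin{proof}
Otherwise there are $u_n,A_n$ such that $L_n=[u_n]$ satisfies $A_n/L_n^2\to0$. Choose $x_n\ne y_n$ with $|u_n(x_n)-u_n(y_n)|\ge\frac12L_nr_n^{1/4}$, where $r_n=|x_n-y_n|$. Then $r_n\to0$. Define
\[
U_n(y)=L_n^{-1}r_n^{-1/4}u_n(x_n+r_ny)\quad\text{on }\Omega_n=(\Omega-x_n)/r_n,
\]
and extend $U_n$ to a nonnegative function on $\R^d$ with H\"older seminorm $1$. Along a subsequence, $\Omega_n$ converges locally smoothly to a set $P$, which is a half-space or $\R^d$. By \eqref{hyp}, for every $R$,
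\begin{equation}\label{scaled}
\int_{\Omega_n\cap B_R(0)}|U_n\Delta U_n|\to0,\qquad\int_{\Omega_n}\K(U_n):\nabla\X_n\to0,
\end{equation}
whenever the fields $\X_n$ are bounded in $C_c^1(B_R(0))$ and tangent to $\partial\Omega_n$. We may assume that $U_n-U_n(0)$ converges locally uniformly. The limit is not constant on $\overline P$.

If $U_n(0)\to\infty$, then $\Delta U_n\to0$ locally in $L^1$. By Caccioppoli's inequality, the limit is in $H^1_{\rm loc}(\overline P)$, and it is harmonic with the Neumann condition. Its even reflection is a nonconstant entire harmonic function of sublinear growth, which is impossible.

We may therefore assume that $U_n\to U\ge0$ locally uniformly. For $\xi\in C_c^\infty(\R^d)$, \eqref{scaled} gives
\[
\int_{\Omega_n}\bigl(|\nabla U_n|^2\xi+U_n\nabla U_n\cdot\nabla\xi\bigr)\to0.
\]
Thus $1_{\Omega_n}\nabla U_n\rightharpoonup1_P\nabla U$ in $L^2_{\rm loc}$. By \eqref{scaled}, $U$ is harmonic in $\{U>0\}$, with the Neumann condition on $\partial P$. Testing with $(U-\sigma)^+\xi$ and letting $\sigma\downarrow0$, we find $\int_P(|\nabla U|^2\xi+U\nabla U\cdot\nabla\xi)=0$. Comparing the last two relations, we see that the gradients converge strongly in $L^2_{\rm loc}$.

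Every smooth compactly supported field $\X$ tangent to $\partial P$ is a $C^1$ limit of fields $\X_n$ as above, obtained by flattening $\partial\Omega_n$. Hence $\int_P\K(U):\nabla\X=0$. After even reflection, we have a nonconstant, nonnegative, globally $\frac14$-H\"older function $U\in H^1_{\rm loc}(\R^d)$ with
\begin{equation}\label{entire}
\Delta U=0\ \text{ in }\{U>0\},\qquad\Delta(U^2)=2|\nabla U|^2,\qquad\diver\K(U)=\mathbf0\ \text{ in }\R^d.
\end{equation}

By Liouville's theorem, $U$ has a zero. For any zero $z$, set
\[
H(r)=r^{1-d}\int_{\partial B_r(z)}U^2,\qquad D(r)=r^{2-d}\int_{B_r(z)}|\nabla U|^2.
\]
Radial test functions and fields in \eqref{entire} give, for a.e.\ $r$,
\[
\frac r2H'=D=r^{2-d}\int_{\partial B_r(z)}U\partial_rU,\qquad D'=2r^{2-d}\int_{\partial B_r(z)}|\partial_rU|^2.
\]
By the Cauchy--Schwarz inequality, Almgren's frequency $N=D/H$ is nondecreasing on the interval $(r_0,\infty)$ where $H>0$. Since $(\log H)'=2N/r$, we must have $r_0=0$. We also know that $H(r)\le Cr^{1/2}$ for all $r$. A value $N(r_1)>\frac14$ would contradict this bound as $r\to\infty$, and a value $N(r_1)<\frac14$ would contradict it as $r\to0$. So $N\equiv\frac14$, and the equality case shows that $U$ is homogeneous of degree $\frac14$ about $z$.

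As $z$ was arbitrary, $\{U=0\}$ is a proper affine subspace. If it is a hyperplane, then on each side $U$ is a positive multiple of the distance to it raised to the power $\frac14$, which is not harmonic. Otherwise it has zero capacity. Then $U$ is harmonic in $\R^d$, and hence constant. Both cases are contradictory.
\end{proof}

\subsection{Faedo--Galerkin scheme and proof of Theorem \ref{thm:pos}}\label{sec:gal}
For later use, we prove the theorem with a term $k(\phi)\F$ added to the left-hand side of the equation for $\F$, where $k\ge0$ is continuous and bounded. The dissipation in \eqref{energy} then also contains $k(\phi)f(\phi)|\F|^2$.

\medskip\noindent\emph{The scheme.} Let $P_n$ be the orthogonal projection onto $V_n=\operatorname{span}\{e_0,\dots,e_n\}$ and let $\eta_n=\alpha_{n+1}^{-1/2}$. Fix $\ell>\kappa+2$, with $\ell=6$ if $d=3$, and set $\Psi_n(s)=\psi_{\eta_n}(s)+\sigma_n|s|^\ell$. Since $\psi_\eta\uparrow\psi_+$ and $|s|^\ell$ dominates $\psi_-$ at infinity, Dini's argument allows us to choose $\sigma_n\downarrow0$ so slowly that $\Psi_n+\psi_-\ge\inf\psi-1$ for large $n$. From $\|u-P_nu\|\le\eta_n\|\nabla u\|$ we get
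\begin{equation}\label{recovery}
\int_\Omega\Psi_n(P_nu)\le\int_\Omega\psi_+(u)+\eta_n\|\nabla u\|^2+C\sigma_n\|u\|_{H^1}^\ell\qquad\forall\,u\in H^1.
\end{equation}

We discretize $\G$ rather than $\F$. Given $\phi_n\in V_n$ and $\G_n\in V_n^{d\times d}$, define
\[
\F_n=\G_n/f(\phi_n),\qquad z_n=\partial_\phi w(\phi_n,\F_n),\qquad\zeta_n=P_n\Psi_n'(\phi_n),
\]
\begin{equation}\label{mun}
\mu_n=-\Delta\phi_n+\zeta_n+P_n\bigl(\psi_-'(\phi_n)+z_n\bigr).
\end{equation}
We require $\vv_n\in H^1_{0,\diver}$ and
\begin{equation}\label{gal}
\begin{cases}
\nu(\nabla\vv_n,\nabla\uu)=((\mu_n-z_n)\nabla\phi_n,\uu)-(\G_n\F_n^T,\nabla\uu),\\
\bigl(\partial_t\F_n+(\vv_n\cdot\nabla)\F_n-(\nabla\vv_n)\F_n+k(\phi_n)\F_n,\Sg\bigr)+\lambda(\nabla\G_n,\nabla\Sg)=0,\\
(\partial_t\phi_n,\xi)=(\phi_n\vv_n-b(\phi_n)\nabla\mu_n,\nabla\xi),
\end{cases}
\end{equation}
for all $\uu\in H^1_{0,\diver}$, $\Sg\in V_n^{d\times d}$ and $\xi\in V_n$. The initial values are $\phi_n(0)=P_n\phi_0$ and $\G_n(0)=P_n(f(\phi_0)\F_0)$, so that $\F_n(0)\to\F_0$ in $L^2$.

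The first equation determines $\vv_n$ as a continuous function of $(\phi_n,\G_n)$. The map $\G\mapsto P_n(\G/f(\phi_n))$ is positive definite on $V_n^{d\times d}$ and is $C^1$ in $\phi_n$. So \eqref{gal} is an ordinary differential system for $(\phi_n,P_n\F_n)$, and Peano's theorem gives a local solution.

\medskip\noindent\emph{A priori estimates.} Test \eqref{gal} with $(\vv_n,\G_n,\mu_n)$ and \eqref{mun} with $\partial_t\phi_n$. Since $((\vv_n\cdot\nabla)\F_n,\G_n)=-(z_n\nabla\phi_n,\vv_n)$, we obtain \eqref{energy} as an equality, with $\Psi_n$ in place of $\psi_+$. By \eqref{recovery}, the upper limit of the initial energies is at most $E(\phi_0,\F_0)$. The mean of $\phi_n$ is $m$. The solution is therefore global, $\phi_n$ is bounded in $L^\infty(H^1)$, $\F_n$ in $L^\infty(L^2)$ and $\vv_n$ in $L^2(H^1)$. Also $\Lambda_n=1+\|\G_n\|_{H^1}+\|\nabla\mu_n\|$ is bounded in $L^2(0,T)$. Interpolation gives $\|\F_n\|_3^2\le C\Lambda_n$ and $\|\F_n\|_4^2\le C\Lambda_n^{d/2}$.

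Since $\psi_+$ is finite near $m$, convexity gives the standard inequality $c|\Psi_n'(s)|\le\Psi_n'(s)(s-m)+C$. Testing \eqref{mun} with $\phi_n-m$, we find
\[
\|\Psi_n'(\phi_n)\|_1\le C\bigl(1+\|\nabla\mu_n\|+\|\F_n\|\,\|\F_n\|_3\bigr)\le C\Lambda_n.
\]
This bounds the mean of $\mu_n$, so $\|\mu_n\|_{H^1}\le C\Lambda_n$. Testing \eqref{mun} with $-\Delta\phi_n$ gives
\[
\|\Delta\phi_n\|^2\le C\Lambda_n+C\Lambda_n^{d/2}\|\Delta\phi_n\|+C\|\phi_n\|_\infty^\kappa.
\]
By Agmon's inequality and \textbf{A2}, the last term is at most $C(1+\|\Delta\phi_n\|)^{\kappa'}$ with $\kappa'<2$. Similarly $\|\psi_-'(\phi_n)\|\le C(1+\|\phi_n\|_{H^2})$. Hence $\|\phi_n\|_{H^2}+\|\zeta_n\|\le C\Lambda_n^{d/2}$. By comparison in \eqref{gal}, $\partial_t\phi_n$ is bounded in $L^2((H^1)')$ and $\partial_tP_n\F_n$ in $L^{4/3}((H^1)')$.

\medskip\noindent\emph{Limit problem.} We pass to subsequences without relabeling. The Aubin--Lions lemma \cite{simon} gives $\phi_n\to\phi$ in $C([0,T];L^2)$ and in $L^p(H^1)$ for all $p<\infty$. It also gives $P_n\F_n\to\F$, and thus $\F_n\to\F$, in $C([0,T];(H^1)')$. Furthermore,
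\[
\|\nabla\F_n\|_{3/2}\le C\bigl(\|\nabla\G_n\|+\|\G_n\|_6\|\nabla\phi_n\|\bigr)\le C\Lambda_n.
\]
As $W^{1,3/2}$ embeds compactly in $L^2$, Ehrling's lemma yields $\F_n\to\F$ in $L^2(\Omega_T)$. Consequently $z_n\rightharpoonup\partial_\phi w(\phi,\F)$ in $L^{4/d}(L^2)$. The sequences $\vv_n,\mu_n,\G_n,\zeta_n$ converge weakly in the spaces where they are bounded. This suffices to pass to the limit in \eqref{mun} and \eqref{gal}, with $\uu\in\mathcal V$.

For every $t$ we have $\liminf\int_\Omega\Psi_n(\phi_n)\ge\sup_\eta\int_\Omega\psi_\eta(\phi)=\int_\Omega\psi_+(\phi)$. So the energy inequality holds for every $t$. Next, let $y\in\dom\psi_+$, let $\omega$ be smooth on $\overline{\Omega_T}$ with $0\le\omega\le1$, and put $u=\phi+\omega(y-\phi)$. Integrate $(\zeta_n,P_nu-\phi_n)\le\int_\Omega(\Psi_n(P_nu)-\Psi_n(\phi_n))$ in time. By \eqref{recovery} and convexity, the limit satisfies
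\[
\int_{\Omega_T}\omega\,\zeta\,(y-\phi)\le\int_{\Omega_T}\omega\,(\psi_+(y)-\psi_+(\phi)).
\]
Thus $\zeta\in\partial\psi_+(\phi)$ a.e. By Lemma \ref{lem:mono},
\[
\int_\Omega(\mu-\partial_\phi w)\nabla\phi\cdot\uu=\int_\Omega\nabla\phi\otimes\nabla\phi:\nabla\uu\qquad\forall\,\uu\in\mathcal V.
\]
So the momentum balance holds both in the form \eqref{wv} and in the form used in \cite{acgr}.

Finally, as $t\to0$, we have $\phi(t)\rightharpoonup\phi_0$ in $H^1$ and $\sqrt{f(\phi(t))}\F(t)\rightharpoonup\sqrt{f(\phi_0)}\F_0$ in $L^2$. Each part of $E$ is lower semicontinuous, so \eqref{energy} forces the second convergence to be strong. Hence $\F(t)\to\F_0$ in $L^2$. \qed

\subsection{Approximation of a degenerate modulus}\label{sec:app}
Assume \textbf D or \textbf S. For $0<\ep<1$, let $f_\ep=f+\ep$ on $[0,1]$, extended to $\R$ so as to satisfy \textbf P. In case \textbf S, take $k_\ep=0$. In case \textbf D, take a bounded continuous $k_\ep\ge0$ with
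\[
k_\ep=\ep^{-4}\ \text{ on }[0,\ep],\qquad k_\ep=0\ \text{ on }[2\ep,\infty).
\]
Let $(\vv_\ep,\F_\ep,\phi_\ep,\mu_\ep,\zeta_\ep)$ be the solution given by Section \ref{sec:gal}, and $\G_\ep=f_\ep(\phi_\ep)\F_\ep$. Then $0\le\phi_\ep\le1$. The energy inequality and \eqref{wphi} bound all the norms in the definition of admissibility, except for the mean of $\mu_\ep$.

To bound this mean, choose a smooth $j\ge0$ with $j(m)>0$, supported in a small interval around $m$ on which $\partial\psi_+$ and $1/f$ are bounded. Testing \eqref{wmu} with $j(\phi_\ep)$ gives $|(\mu_\ep,j(\phi_\ep))|\le C$. Since $\Omega$ is connected, a function $u\in H^1$ with mean $m$ cannot omit a neighborhood of $m$, so $\int_\Omega j(u)>0$. By the compactness of $H^1\subset L^2$, it follows that $\int_\Omega j(\phi_\ep)\ge c$. Poincar\'e's inequality now bounds $\mu_\ep$ in $L^2(H^1)$.

Along a subsequence, we thus have
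\begin{equation}\label{weak}
\begin{gathered}
(\vv_\ep,\mu_\ep,\G_\ep)\rightharpoonup(\vv,\mu,\G)\ \text{ in }L^2(H^1),\qquad\partial_t\phi_\ep\rightharpoonup\partial_t\phi\ \text{ in }L^2((H^1)'),\\
\phi_\ep\to\phi\ \text{ in }C([0,T];L^2)\text{ and a.e.}
\end{gathered}
\end{equation}
We prove Theorem \ref{thm:deg} in four steps. In Steps 1 and 2 we work at a fixed time, outside a null set, and omit the index $\ep$ on the unknowns. The estimates are expressed through
\[
\Lambda=1+\|\G\|_{H^1}+\|\mu\|_{H^1}+\Bigl(\int_\Omega k_\ep(\phi)f_\ep(\phi)|\F|^2\Bigr)^{1/2},
\]
which is bounded in $L^2(0,T)$ uniformly in $\ep$.

\subsection{Step 1: Weighted estimates}
Since $\phi\in H^2_N$, we have $\Delta\phi=0$ a.e.\ on $\{\phi=0\}$. On this set $\zeta\le0$. Therefore \eqref{wmu} gives
\begin{equation}\label{ell}
\Delta\phi=V-W-g,
\end{equation}
where
\[
V=\tfrac12f'(\phi)|\F|^21_{\{\phi>0\}},\qquad W=\zeta^-1_{\{\phi>0\}},\qquad g=\bigl(\mu-\psi_-'(\phi)+\tfrac d2f'(\phi)\bigr)1_{\{\phi>0\}}-\zeta^+.
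\]
By \textbf D, $V\ge0$ and $0\le W\le C(1+|\log\phi|)$. Testing \eqref{ell} with $\zeta^+$ and using Lemma \ref{lem:mono}, we obtain
\begin{equation}\label{g}
\|\zeta^+\|+\|g\|\le C\Lambda,\qquad g\le|\mu|+C.
\end{equation}
Set $\pi=\frac12f_\ep(\phi)|\F|^2=|\G|^2/(2f_\ep(\phi))$. The assumptions on $f$ imply
\begin{equation}\label{point}
c\,\phi V\le\pi\le C(\phi+\ep)|\F|^2,\qquad|\F|^2\le C(V+|\G|^2)\ \text{ on }\{\phi>0\}.
\end{equation}
The function $\F1_{\{\phi\le\ep\}}$ has $L^2$ norm at most $\ep^{3/2}\Lambda$, by the choice of $k_\ep$, and $L^6$ norm at most $C\ep^{-1}\Lambda$. By interpolation,
\begin{equation}\label{damp}
\|\F1_{\{\phi\le\ep\}}\|_3\le C\Lambda.
\end{equation}
Test \eqref{ell} with $(\phi+\sigma)^{1/8}-\sigma^{1/8}$ and let $\sigma\downarrow0$. As $\phi^{1/8}W$ is bounded, we get the first of the estimates
\begin{equation}\label{weight}
\int_{\{\phi>0\}}\bigl(\phi^{-7/8}|\nabla\phi|^2+\phi^{1/8}V\bigr)\le C\Lambda,\qquad\int_\Omega(\phi+\ep)^{1/8}|\F|^2\le C\Lambda^2.
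\end{equation}
The second follows from the first, \eqref{point} and \eqref{damp}.

For $u\in H^1$, testing \eqref{ell} with $\phi u^2$ and using Young's inequality gives
\[
\int_\Omega u^2|\nabla\phi|^2\le C\int_\Omega\bigl(|\nabla u|^2+(1+|\mu|)u^2\bigr).
\]
We take for $u$ first the components of $\G$, and then a cutoff function for a ball of radius $r\le1$. Since $\|\G\|\le C$, this yields
\begin{equation}\label{cacc}
\int_\Omega|\G|^2|\nabla\phi|^2\le C\Lambda^2,\qquad\int_{\Omega\cap B_r}|\nabla\phi|^2\le C\Lambda r^{d-2}.
\end{equation}

For $0<a\le\frac12$, let $u_a=(\phi-a)^+$. On $\{\phi>a\}$ we have $\Delta\phi\ge-g_a$, where $g_a=|\mu|+C|\log a|$. Kato's inequality, obtained by smooth convex approximation of $(s-a)^+$, shows that
\begin{equation}\label{kato}
-(\nabla u_a,\nabla\xi)+(g_a,\xi)\ge0\qquad\forall\,\xi\in H^1,\ \xi\ge0.
\end{equation}
Applying this to $\|\xi\|_\infty\pm\xi$, we get
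\begin{equation}\label{measure}
|(\nabla u_a,\nabla\xi)|\le C\Lambda|\log a|\,\|\xi\|_\infty\qquad\forall\,\xi\in H^1\cap L^\infty.
\end{equation}

\subsection{Step 2: H\"older continuity of the phase field}
We verify \eqref{hyp} with $A=C\Lambda^2$. This requires a local bound on $|\F|^2$, and hence on $V$. Since $W$ is not bounded in $L^1$, we first cut off the points that lie far inside the set where $\phi$ is small. For $0<a\le m/3$, define
\[
\chi_a(x)=\bigl(1-a^{-3/4}\operatorname{dist}(x,\{\phi\ge3a\})\bigr)^+.
\]

\begin{lem}\label{lem:layer}
There is $c_0\in(0,m/3)$ such that, for $0<a\le c_0\Lambda^{-8}$,
\[
\bigl|\{\chi_a>0,\ \phi\le a\}\bigr|\le C\Lambda a^{1/2}|\log a|.
\]
\end{lem}
\begin{proof}
By \eqref{kato}, $S_\tau u_a-u_a\ge-\int_0^\tau S_\sigma g_a\,d\sigma$. The left-hand side has mean zero. Using \eqref{heat}, we deduce that for $\tau\le1$
\[
S_\tau u_a\ge u_a-C\bigl(\Lambda\tau^{3/4}+\tau|\log a|\bigr),\qquad\|S_\tau u_a-u_a\|_1\le C\Lambda\tau|\log a|.
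\]
Take $\tau=a^{3/2}$. If $c_0$ is small, the first inequality gives $S_\tau u_a\ge a$ on $\{\phi\ge3a\}$. By \eqref{harnack}, $S_{K\tau}u_a\ge ca$ on $\{\chi_a>0\}$. Since $u_a=0$ on $\{\phi\le a\}$, the claim follows from the second inequality at time $K\tau$.
\end{proof}

\begin{lem}\label{lem:cut}
For every ball $B_r$ with $r\le1$, there is a Lipschitz function $\chi:\overline\Omega\to[0,1]$ such that
\begin{equation}\label{cut}
\int_\Omega(1-\chi+|\nabla\chi|)(|\nabla\phi|^2+\pi)\le Cr^2,\qquad\int_{\Omega\cap B_r}\chi|\F|^2\le C\Lambda^2r^{d-2}.
\end{equation}
\end{lem}
\begin{proof}
Let $a_j=2^{-j}c_0(r/\Lambda)^{16}$ for $j\ge0$. Let $J$ be the last index with $a_J\ge\ep$, and put $J=-1$ if there is none. Define
\[
\chi^{(-1)}=1,\qquad\chi^{(j)}=\min_{0\le i\le j}\chi_{a_i},\qquad\chi=\chi^{(J)}.
\]
If $J=-1$, the first estimate is trivial. Otherwise $\ep\le a_0$, and $|\nabla\chi_{a_i}|\le a_i^{-3/4}1_{\{\phi<3a_i\}}$ implies
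\[
1-\chi+|\nabla\chi|\le C(\phi+\ep)^{-3/4}1_{\{\phi<3a_0\}}.
\]
By \eqref{point} and \eqref{weight}, the first integral in \eqref{cut} is at most $C\Lambda^2a_0^{1/8}\le Cr^2$.

For the second estimate, let $\rho_j$ be equal to $0$ on $[0,a_{j+1}^2]$, equal to $1$ on $[a_j^2,1]$, and affine in between. Set
\[
\Xi=\rho_0(\phi)+\sum_{j=0}^J\chi^{(j)}(\rho_{j+1}-\rho_j)(\phi)=\sum_{j=0}^J\bigl(\chi^{(j-1)}-\chi^{(j)}\bigr)\rho_j(\phi)+\chi\rho_{J+1}(\phi).
\]
The last expression is a convex combination of nondecreasing functions of $\phi$. It shows that $0\le\Xi\le1$ and
\[
\Xi\ge\chi\ \text{ on }\{\phi>\ep\},\qquad\Xi\le\chi_{a_j}\ \text{ on }\{\phi\le a_{j+1}^2\}\ \ (0\le j\le J),\qquad\Xi=0\ \text{ on }\{\phi\le a_{J+2}^2\}.
\]
It also shows that the terms of $\nabla\phi\cdot\nabla\Xi$ which contain $\rho_j'$ have a nonnegative sum. For the other terms we use the first expression and \eqref{weight}:
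\[
\int_\Omega(\nabla\phi\cdot\nabla\Xi)^-\le\sum_{j\ge0}a_j^{-3/4}\int_{\{\phi<a_j^2\}}|\nabla\phi|\le C\Lambda^{1/2}\sum_{j\ge0}a_j^{1/8}\le Cr^2.
\]
Next, split $\{\Xi>0\}$ into $\{\phi>a_1^2\}$ and the layers $\{a_{j+2}^2<\phi\le a_{j+1}^2\}$, $0\le j\le J$. Lemma \ref{lem:layer} gives
\[
\int_{\Omega\cap B_{2r}}W\Xi\le Cr^d|\log a_0|+C\Lambda\sum_{j\ge0}a_j^{1/2}|\log a_j|^2\le C\Lambda r^{d-2}.
\]
Let $\omega\in C_c^\infty(B_{2r})$ satisfy $0\le\omega\le1$, $\omega=1$ on $B_r$ and $|\nabla\omega|\le C/r$. Testing \eqref{ell} with $\omega\Xi$ and using \eqref{g} and \eqref{cacc}, we find
\[
\int_\Omega\omega\Xi V\le\int_\Omega\Bigl(|\nabla\phi||\nabla\omega|+(\nabla\phi\cdot\nabla\Xi)^-+\omega W\Xi+\omega|g|\Bigr)\le C\Lambda r^{d-2}.
\]
By \eqref{point}, $\chi|\F|^2\le C(\Xi V+|\G|^2)+|\F|^21_{\{\phi\le\ep\}}$. The claim now follows from \eqref{damp} and H\"older's inequality, since $r^{d/3}\le r^{d-2}$.
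\end{proof}

\begin{lem}\label{lem:main}
We have $[\phi]\le C\Lambda$. Moreover, for $0<\tau\le\frac12$,
\begin{equation}\label{tail}
\sum_{\alpha_i>1/\tau}\alpha_i(\phi,e_i)^2\le C\Lambda^2\tau^{1/9}.
\end{equation}
\end{lem}
\begin{proof}
Fix $B_r$ and take $\chi$ from Lemma \ref{lem:cut}. Since $2\pi=|\F||\G|$ and $\|\G\|_{L^2(\Omega\cap B_r)}\le C\Lambda r^{d/3}$, we have
\begin{equation}\label{pi}
\int_{\Omega\cap B_r}\pi\le Cr^2+C\Lambda^2r^{(d-2)/2+d/3}\le C\Lambda^2r^{d-3/2}.
\end{equation}
As $|\phi\Delta\phi|\le C(\pi+1+|g|)$ and $r^{d/2}\le r^{d-3/2}$, the first condition in \eqref{hyp} follows.

For the second condition, we differentiate $\pi=|\G|^2/(2f_\ep(\phi))$ and use \eqref{ell}:
\[
\diver\K(\phi)=\Delta\phi\,\nabla\phi=-\nabla\pi+\mathbf R,\qquad R_i=\F:\partial_i\G-(W+g)\partial_i\phi.
\]
By \eqref{weight}, $\|W\nabla\phi\|^2\le C\Lambda$. Together with \eqref{g}, \eqref{cacc} and \eqref{cut}, this gives $\int_{\Omega\cap B_r}\chi|\mathbf R|\le C\Lambda^2r^{(d-2)/2}$. Let $\X$ be as in \eqref{hyp}, with $|\nabla\X|\le1$ and hence $|\X|\le r$. Testing with $\chi\X$ produces no boundary terms, so
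\[
\int_\Omega\K(\phi):\nabla\X=\int_\Omega\K(\phi):\nabla((1-\chi)\X)-\int_\Omega\bigl(\pi\diver(\chi\X)+\chi\mathbf R\cdot\X\bigr).
\]
By \eqref{cut}, \eqref{pi} and the bound on $\mathbf R$, the right-hand side has modulus at most $C\Lambda^2r^{d-3/2}$. Lemma \ref{lem:holder} yields $[\phi]\le C\Lambda$.

Finally, write $\phi=u_\tau+\min(\phi,\tau)$. From \eqref{measure}, \eqref{heat} and \eqref{weight} we obtain
\[
\sum_i\alpha_i(1-e^{-\tau\alpha_i})(\phi,e_i)^2=\bigl(\nabla\phi,\nabla(\phi-S_\tau\phi)\bigr)\le C\Lambda^2|\log\tau|\tau^{1/8}+C\Lambda^{1/2}\tau^{7/16},
\]
which implies \eqref{tail}.
\end{proof}

\subsection{Step 3: Compactness}
We restore the index $\ep$. By \eqref{weak} and \eqref{tail},
\begin{equation}\label{strongphi}
\phi_\ep\to\phi\quad\text{in }L^2(H^1).
\end{equation}
Lemma \ref{lem:main} and Fatou's lemma give $\phi\in L^2(C^{1/4}(\overline\Omega))$. Estimating the low modes by the bound on $\partial_t\phi_\ep$ and the high modes by \eqref{tail}, we get for small $h>0$
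\[
\|\phi_\ep(\cdot+h)-\phi_\ep\|_{L^2(0,T-h;L^2)}\le C\bigl(h\tau^{-1/2}+\tau^{5/9}\bigr)\le Ch^{10/19},\qquad\tau=h^{18/19}.
\]
Extend $\phi_\ep-\phi$ to all times by even reflection and a fixed cutoff, and fix $\sigma\in(\frac12,\frac{10}{19})$. By interpolation,
\begin{equation}\label{frac}
\phi_\ep-\phi\to0\quad\text{in }H^\sigma(\R;L^2).
\end{equation}

We turn to $\F_\ep$. By \eqref{cacc}, $\F_\ep\in L^2(H^1)$, and $1_{\{\phi_\ep>s\}}\nabla\F_\ep$ is bounded in $L^2(\Omega_T)$ for every $s>0$. Fix a smooth compactly supported map $\Pi$ on $\R^{d\times d}$ which is the identity on the unit ball. For $M\ge1$, let $\Pi_M(\F)=M\Pi(\F/M)$, so that $|D\Pi_M|\le C$ and $|D^2\Pi_M|\le C/M$. If $\theta\in\Theta$ and $\ep$ is so small that $\theta k_\ep=0$, the chain rule gives
\begin{equation}\label{renorm}
\begin{split}
&-\int_{\Omega_T}\theta(\phi_\ep)\Pi_M(\F_\ep):\partial_t\Sg-\int_0^T\langle\partial_t\phi_\ep,\theta'(\phi_\ep)\Pi_M(\F_\ep):\Sg\rangle\\
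&\quad+\int_{\Omega_T}\theta(\phi_\ep)\Bigl((\vv_\ep\cdot\nabla)\Pi_M(\F_\ep)-D\Pi_M(\F_\ep)[(\nabla\vv_\ep)\F_\ep]\Bigr):\Sg\\
&\quad+\lambda\int_{\Omega_T}\nabla\G_\ep:\nabla\bigl(\theta(\phi_\ep)D\Pi_M(\F_\ep)^T\Sg\bigr)=(\theta(\phi_0)\Pi_M(\F_0),\Sg(0)).
\end{split}
\end{equation}
This is justified by forward Steklov averages. Indeed, the pair $(\phi_\ep,\F_\ep)$ lies in $L^2(H^1)$, has its time derivative in $L^2((H^1)')+L^1(\Omega_T)$, and attains its initial value strongly. The map $(s,\F)\mapsto\theta(s)\Pi_M(\F)$ has bounded first and second derivatives, so the averaged test functions converge in $L^2(H^1)$ and boundedly a.e.

Let $\mathbf Y_\ep=\theta(\phi_\ep)\Pi_M(\F_\ep)$. For fixed $\theta$ and $M$, it is bounded in $L^\infty(\Omega_T)\cap L^2(H^1)$. By \eqref{renorm} and \eqref{wphi}, $\partial_t\mathbf Y_\ep$ is bounded in $L^2((H^1)')+L^1(\Omega_T)$. Integrate this derivative over $(t,t+h)$, test with $\mathbf Y_\ep(t+h)-\mathbf Y_\ep(t)$, and integrate in $t$. With $\mathbf Y_\ep$ extended by zero outside $(0,T)$, we obtain
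\begin{equation}\label{shift}
\|\mathbf Y_\ep(\cdot+h)-\mathbf Y_\ep\|_{L^2(\R;L^2)}^2\le C(\theta,M)\,h.
\end{equation}
Hence $\mathbf Y_\ep$ is relatively compact in $L^2(\Omega_T)$, and it is bounded in $H^{1-\sigma}(\R;L^2)$ because $1-\sigma<\frac12$.

We have $|\F_\ep|\le C(\theta)|\G_\ep|$ where $\theta(\phi_\ep)\ne0$, and $\G_\ep$ is bounded in $L^{10/3}(\Omega_T)$. So $\theta(\phi_\ep)\F_\ep-\mathbf Y_\ep$ tends to zero in $L^2(\Omega_T)$ as $M\to\infty$, uniformly in $\ep$. Define $\F=\G/f(\phi)$ on $\{\phi>0\}$ and $\F=\mathbf0$ elsewhere. Identifying the limit by \eqref{weak}, we conclude that
\begin{equation}\label{strongF}
\theta(\phi_\ep)\F_\ep\to\theta(\phi)\F\quad\text{strongly in }L^2(\Omega_T)\text{ and weakly in }L^2(H^1),\qquad\forall\,\theta\in\Theta.
\end{equation}
We may assume that $\F_\ep\to\F$ a.e.\ in $\{\phi>0\}$. By \eqref{weight}, the integral of $f_\ep(\phi_\ep)|\F_\ep|^2$ over $\{\phi_\ep<s\}\subset\Omega_T$ is at most $C(s+\ep)^{7/8}$. Therefore
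\begin{equation}\label{stress}
\sqrt{f_\ep(\phi_\ep)}\,\F_\ep\to\sqrt{f(\phi)}\,\F\quad\text{in }L^2(\Omega_T).
\end{equation}
In particular, $\G=f(\phi)\F$ in all of $\Omega_T$.

\subsection{Step 4: Limit problem in the degenerate case}
By \eqref{weak}, \eqref{strongphi} and \eqref{stress}, we can pass to the limit in \eqref{wv} and \eqref{wphi}. Lower semicontinuity gives \eqref{energy}. So the limit is admissible.

\medskip\noindent\emph{Proof of (i).} We let $\ep\to0$ in \eqref{renorm} with $M$ fixed. The second term needs care, since by \eqref{wphi} it contains a product of $\nabla\mu_\ep$ and $\nabla\F_\ep$, which converge only weakly. Put $y_\ep=\theta'(\phi_\ep)\Pi_M(\F_\ep):\Sg$. It converges weakly in $L^2(H^1)$ to $y=\theta'(\phi)\Pi_M(\F):\Sg$. Since $\theta'\in\Theta$, its extension by zero is bounded in $H^{1-\sigma}(\R;L^2)$, by \eqref{shift}. Plancherel's theorem in time and \eqref{frac} give
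\[
\Bigl|\int_0^T\langle\partial_t(\phi_\ep-\phi),y_\ep\rangle\Bigr|\le C\|\phi_\ep-\phi\|_{H^\sigma(\R;L^2)}\|y_\ep\|_{H^{1-\sigma}(\R;L^2)}\to0.
\]
Thus $\int_0^T\langle\partial_t\phi_\ep,y_\ep\rangle\to\int_0^T\langle\partial_t\phi,y\rangle$.

The transport term equals $-\int_{\Omega_T}\Pi_M(\F_\ep):(\vv_\ep\cdot\nabla)(\theta(\phi_\ep)\Sg)$. It converges by \eqref{strongphi}, and we undo the integration by parts in the limit. In the diffusion term, the part containing $D^2\Pi_M$ is bounded by
\[
\frac CM\int_{\Omega_T}|\theta(\phi_\ep)|\,|\nabla\F_\ep|\,|\nabla\G_\ep|\,|\Sg|\le\frac{C(\theta,\Sg)}M.
\]
Every other term is the product of a weakly and a strongly convergent sequence in $L^2(\Omega_T)$. So the limit satisfies \eqref{renorm}, with the $D^2\Pi_M$ part omitted, up to an error of order $1/M$. By dominated convergence, $\theta(\phi)\Pi_M(\F)\to\theta(\phi)\F$ in $L^2(H^1)$ as $M\to\infty$, and likewise for $\theta'$. This yields \eqref{wFloc}.

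\medskip\noindent\emph{Proof of (ii).} By \eqref{g} and the bound on $W$, $\theta(\phi_\ep)\zeta_\ep$ is bounded in $L^2(\Omega_T)$. A diagonal argument gives a function $\zeta$ on $\{\phi>0\}$ with $\theta(\phi_\ep)\zeta_\ep\rightharpoonup\theta(\phi)\zeta$ for all $\theta\in\Theta$. For $s\in\dom\psi_+$, multiply $\zeta_\ep(s-\phi_\ep)\le\psi_+(s)-\psi_+(\phi_\ep)$ by $\theta(\phi_\ep)\ge0$ and by a nonnegative test function. Fatou's lemma shows that $\zeta\in\partial\psi_+(\phi)$ a.e.\ in $\{\phi>0\}$.

Now test the approximate equation \eqref{wmu} with $\theta(\phi_\ep)\xi$. By \eqref{strongphi} and \eqref{strongF}, the limit satisfies \eqref{wmu} with the test function $\theta(\phi)\xi$. The exceptional set of times can be taken independent of $\theta$ and $\xi$, by separability. If $\phi(t)$ is continuous and $\xi$ is supported in $\{\phi(t)>0\}$, we can choose $\theta$ with $\theta(\phi(t))\xi=\xi$. This completes the proof of Theorem \ref{thm:deg}. \qed

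\subsection{Limit problem for a strongly singular potential}
We prove Theorem \ref{thm:sing}, starting from Section \ref{sec:app}. By \textbf S and the energy inequality, $1/f_\ep(\phi_\ep)$ is bounded in $L^\infty(L^\gamma)$. Hence $\F_\ep$ is bounded in $L^\infty(L^1)$. Since $\gamma>d$ and $\G_\ep$ is bounded in $L^2(H^1)$, it is also bounded in $L^2(L^a)$ for some $a>2$. By interpolation, $\F_\ep$ is bounded in $L^{2p}(\Omega_T)$ for some $p\in(1,2]$.

By \eqref{wmu}, $-\Delta\phi_\ep+\zeta_\ep$ is bounded in $L^p(\Omega_T)$. Lemma \ref{lem:mono} with $j(s)=|s|^{p-2}s$ bounds the two terms separately. Since $\phi_\ep$ converges in $L^{p'}(\Omega_T)$, the inequality
\[
\|\nabla(\phi_\ep-\phi_{\ep'})\|^2\le\|\Delta(\phi_\ep-\phi_{\ep'})\|_p\|\phi_\ep-\phi_{\ep'}\|_{p'}
\]
shows that it converges in $L^2(H^1)$. The weak limit of $\zeta_\ep$ belongs to $\partial\psi_+(\phi)$, as in Step 4.

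For each $s>0$, the functions $\G_\ep/(f_\ep(\phi_\ep)+s)$ are bounded in $L^2(W^{1,1})$. They differ from $\F_\ep$ by at most $s|\F_\ep|/f_\ep(\phi_\ep)$, whose $L^1(\Omega_T)$ norm is at most $Cs$. So the spatial mollifications of $\F_\ep$ approximate $\F_\ep$ in $L^1_{\rm loc}(\Omega_T)$, uniformly in $\ep$. By \eqref{wF}, each fixed mollification is locally bounded in $W^{1,1}(\Omega_T)$. Thus $\F_\ep$ is relatively compact in $L^1_{\rm loc}(\Omega_T)$, and hence in $L^2(\Omega_T)$. We can now pass to the limit in \eqref{energy}--\eqref{wmu}. \qed

\subsection{An example of concentration}
In case \textbf D, equation \eqref{wmu} can fail on $\{\phi=0\}$ for limits of smooth solutions.

\begin{prop}\label{prop:ex}
Let $\Omega$ be the unit ball, $f(s)=s$ and $\psi=I_{[0,1]}$. There are smooth stationary solutions $(\mathbf0,\F_\sigma,\phi_\sigma,\mu_\sigma)$ of \eqref{system}--\eqref{bc}, with $0<\phi_\sigma<1$, such that as $\sigma\to0$
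\[
\phi_\sigma\to\tfrac12(1-|x|^2)\ \text{ in }H^1,\qquad\F_\sigma\rightharpoonup\mathbf0\ \text{ in }L^2,\qquad\sqrt{\phi_\sigma}\,\F_\sigma\to\mathbf0\ \text{ in }L^2,\qquad\mu_\sigma\to\tfrac d2.
\]
The limit has all the properties in Theorem \ref{thm:deg}, but it violates \eqref{wmu} for $\xi=1$.
\end{prop}
\begin{proof}
For small $\sigma>0$, let $u$ solve
\[
u''+\frac{d-1}ru'=\frac{\sigma^2}{u^2}-d,\qquad u(0)=\tfrac12,\quad u'(0)=0.
\]
The quantity $e=\frac12u'^2+du+\sigma^2/u$ satisfies $e'=-(d-1)u'^2/r$. So $u$ is global and positive, and $|u'|\le C$. Let $R$ be the first positive zero of $u'$, or $+\infty$ if there is none. On compact subsets of $[0,1)$ we have $u\to\frac12(1-r^2)$ in $C^2$. Hence $\liminf R\ge1$.

Suppose that $R\ge1+\eta$ along a sequence, for some $\eta>0$. Then $u$ is decreasing on $[0,1+\eta]$ and $u(1)\to0$. For a fixed $r_0<1$ close to $1$ and small $\sigma$, we get $e\ge e(r_0)-Cu(r_0)\ge\frac14$ on $[1,1+\eta]$. On the other hand, the equation bounds $\int_1^{1+\eta}\sigma^2/u^2$, so that $\int_1^{1+\eta}e\le Cu(1)\to0$. This contradiction shows that $R\to1$.

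Now set
\[
\phi_\sigma(x)=u(R|x|),\qquad\F_\sigma=\sqrt{2/d}\;\frac{R\sigma}{\phi_\sigma}\,\mathbf I,\qquad\mu_\sigma=dR^2-\frac d2.
\]
The product $\phi_\sigma\F_\sigma$ is constant, and the force in the momentum balance is radial, hence a gradient. So this is a stationary solution. Integrating the equation for $\mu_\sigma$ gives $\|\F_\sigma\|^2=2dR^2|\Omega|$, and the stated convergences follow. The limit solves \eqref{system} classically in the open ball. It has $\zeta=0$ and $\F=\mathbf0$, so \eqref{wmu} with $\xi=1$ would require $\frac d2=-\frac d2$.
\end{proof}

\section{Conclusion}
We have proved global existence for the model of \cite{acgr} in two and three dimensions, without a viscous term in the chemical potential and with singular potentials. The elastic modulus may vanish linearly in the liquid phase for logarithmic and obstacle potentials, and to any order for sufficiently singular potentials. The diffusion coefficient $\lambda$ is positive throughout.

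Two questions on the degenerate case remain open. First, Proposition \ref{prop:ex} shows that a concentration on $\{\phi=0\}$ can occur in limits of smooth solutions with bounded data. It does not decide whether, for given data, some solution without concentration exists. Second, our proof does not cover $f(0)=f'(0)=0$ with a logarithmic or regular potential, because the second inequality in \eqref{point} then fails.

\end{document}
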